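\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\mathrm{in}}
\newcommand{\ext}{\mathrm{out}}

\title{Optimal Polyline Simplification under the Fr\'echet Distance\\ in Strongly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polyline with $n$ bends in the Euclidean plane and a threshold $\delta$, the classical simplification problem asks for a smallest subsequence of the bends such that every resulting segment has Fr\'echet distance at most $\delta$ to the part that it replaces.
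The fastest known exact algorithm takes $\Oh(n^2\log n)$ time.
It examines all shortcuts, of which there can be quadratically many.
We break the quadratic barrier with a Las Vegas algorithm that finds an optimal simplification in $\Oh(n^{5/3+\eps})$ expected time for any $\eps>0$.
Neither the threshold nor the number of bends is relaxed, and the polyline may cross itself and be arbitrarily dense.
The key is a structural result that reduces the ordering constraints of the Fr\'echet distance to tests of constant size, which can be carried out in large batches.
As a consequence, we also speed up the bi-criteria approximation and the fixed-parameter algorithm for polyline bundles.
\end{abstract}

\section{Introduction}

Roads, coastlines, and recorded trajectories are stored as polylines, usually with far more bend points (\emph{bends}) than a map or a subsequent computation needs.
A simplification keeps a subsequence of the bends and joins consecutive ones by straight \emph{shortcuts}.
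A shortcut is \emph{valid} if it is within distance $\delta$ of the sub-polyline that it replaces.
The Fr\'echet distance is a standard choice for this \emph{segment-wise} (or \emph{local}) error because it respects the order in which a curve is traversed.

Imai and Iri~\cite{II88} observed that an optimal simplification is a shortest path in the graph of valid shortcuts.
For the Fr\'echet distance, Godau~\cite{G91} obtained a running time of $\Oh(n^3)$ in this way.
This remained the bound of reference for three decades, until Buchin et al.~\cite{BHOSSS22} improved it to $\Oh(n^{5/2+\eps})$ and Storandt and Zink~\cite{SZ22} to $\Oh(n^2\log n)$.
The same task is the geometric core of the algorithms by Spoerhase, Storandt, and Zink~\cite{SSZ20} for simplifying bundles of polylines.

\paragraph*{From Listing Shortcuts to Searching Them}
All of these algorithms look at every pair of bends.
To be faster, one has to search the shortcut graph without building it.
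Range searching does this for graphs in which adjacency depends on a constant number of parameters per vertex.
The shortcut graph is not given in this form.
A shortcut is valid if it visits the disks of radius $\delta$ around the skipped bends in the right order.
This is one constraint for every \emph{pair} of skipped bends, and it may couple a bend near the start of the shortcut with a bend near its end.
Hence, the two halves of a shortcut cannot be checked independently.

\paragraph*{Related Work}
For the segment-wise Hausdorff distance, Melkman and O'Rourke~\cite{MO88} and Chan and Chin~\cite{CC96} construct the shortcut graph in $\Oh(n^2\log n)$ and $\Oh(n^2)$ time, respectively.
Agarwal and Varadarajan~\cite{AV00} introduced the idea of representing this graph implicitly.
They achieve $\Oh(n^{4/3+\eps})$ time for the $L_1$ and the uniform error measure, which does not cover the Euclidean Fr\'echet error.
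For the latter, Agarwal et al.~\cite{AHMW05} compute in $\Oh(n\log n)$ time a simplification that is no larger than the optimum for $\delta/2$.
Conditional lower bounds have been given for dimensions that grow with $n$~\cite{BC19,BBKMS16}.
Measuring the Fr\'echet distance between the two polylines as a whole is a different problem~\cite{BC19,KLW20}.

We build on several known ideas.
The view of a shortcut as an ordered stabbing of disks is due to Guibas et al.~\cite{GHMS93}.
Wedges and wavefronts go back to Melkman and O'Rourke~\cite{MO88} and were developed for the Fr\'echet distance in~\cite{GHMS93,SZ22}.
Our general tools are parametric search~\cite{M83}, cuttings~\cite{C93}, and the vertical decomposition of lower envelopes in $\R^4$ by Agarwal, Ezra, and Sharir~\cite{AES24}.

\paragraph*{Contribution}
We show that an optimal simplification under the segment-wise Fr\'echet distance in the Euclidean plane can be computed in $\Oh(n^{5/3+\eps})$ expected time (Theorem~\ref{thm:main}).
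To our knowledge, this is the first exact algorithm for the problem with a subquadratic running time.

The new ingredient is a decomposition of the shortcut graph (Section~\ref{sec:pieces}).
We cut the polyline into blocks of about $n^{2/3}$ bends.
Constraints that do not couple the first and the last block of a shortcut are summarized by one interval of slopes at each endpoint.
For the other constraints, we divide the shortcuts leaving a bend into a sublinear number of \emph{pieces}.
Within a piece, a single disk of the first block, the \emph{witness}, exposes every violation.
Moreover, the indices at which witnesses change are shared among the bends of a block, so that only $\Oh(n)$ different changes occur in total.
This lets us group the pieces into range searching problems of subquadratic total cost (Section~\ref{sec:algorithm}).

The algorithm allows weights on the bends.
For a bundle of $\ell$ polylines on $n$ bends, with $\ell$ polynomial in $n$, it therefore yields the bi-criteria approximation of~\cite{SSZ20} in $\Oh(\ell n^{5/3+\eps})$ expected time.
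It similarly accelerates the exact algorithm for few shared bends (Section~\ref{sec:bundles}).

\section{Formal Problem Definition}

A polyline is a list $L=(p_1,\dots,p_n)$ of bends $p_i=(x_i,y_i)\in\R^2$, and $L[i,j]$ is its part from $p_i$ to $p_j$.
As in~\cite{SSZ20}, no point occurs twice in the list; Remark~\ref{rem:repeat} removes this convention.

\begin{definition}[Fr\'echet Distance]
The Fr\'echet distance of two curves $P,Q\colon[0,1]\to\R^2$ is
$\inf_{\alpha,\beta}\max_{t}\|P(\alpha(t))-Q(\beta(t))\|_2$,
where $\alpha$ and $\beta$ range over the continuous non-decreasing maps of $[0,1]$ onto itself.
\end{definition}

\begin{definition}[Polyline Simplification]
Given $L$ and $\delta>0$, a pair $(i,j)$ with $i<j$ is \emph{valid} if the segment $p_ip_j$ has Fr\'echet distance at most $\delta$ to $L[i,j]$.
The goal is to find a shortest sequence $1=i_1<\dots<i_m=n$ in which all consecutive pairs are valid.
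\end{definition}

We scale the input so that $\delta=1$.
We use the real RAM customary for algebraic curves~\cite{SA95}, in which operations on a constant number of polynomials of constant degree take constant time.
The notation $\Ot$ hides factors polylogarithmic in $n$, and $\eps>0$ is an arbitrarily small constant.

\section{Geometry of Valid Shortcuts}
\label{sec:geometry}

In this section, we express validity in terms of lines and disks.
Let $D(c)$ be the closed unit disk around $c$, and let $D_k=D(p_k)$.
We write $D[u,v]$ for the sequence $(D_u,\dots,D_v)$ and $K[u,v]$ for the intersection of these disks, which is $\R^2$ if $u>v$.

A pair $(i,j)$ with $i<j$ is \emph{eastward} if $x_j-x_i\ge|y_j-y_i|$.
Every pair is eastward in one of the four copies of $L$ obtained by rotations through multiples of $\pi/2$.
Until the proof of Theorem~\ref{thm:main}, we fix one copy and consider only eastward pairs.
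Thus, all lines have slopes in $[-1,1]$, and we compare points on a line by their $x$-coordinates.
We denote the line through $p_i$ and $p_j$ by $\lambda_{ij}$ and its slope by $s_{ij}$.

Reversing $L$ and rotating the plane through $\pi$ preserves valid pairs, eastward pairs, and slopes.
So every statement about the start of a shortcut has a \emph{mirrored} version about its end.

\paragraph*{Threading}
If a line meets $D_k$, we call the leftmost and the rightmost common point its \emph{entry} $\ent_k$ and its \emph{exit} $\ext_k$.
The line will be clear from the context.
A single point is its own entry and exit.

\begin{definition}[Threading]
A line \emph{threads} a sequence $(C_1,\dots,C_m)$ of disks and points if it contains points $z_1\le\dots\le z_m$ with $z_k\in C_k$ for all $k$.
\end{definition}

Threading is a pairwise condition: the line has to meet all members, and no entry of an earlier member may exceed the exit of a later one.
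For sufficiency, let $z_k$ be the largest of the first $k$ entries.
An eastward pair $(i,j)$ is valid if and only if $\lambda_{ij}$ threads $(p_i,D[i+1,j-1],p_j)$; see~\cite{GHMS93}.
Indeed, a Fr\'echet matching provides the points $z_k$, and conversely these points extend to a matching by linear interpolation.

The next lemma says that the position of a point relative to a threaded sequence is settled by the first disk that does not contain it.

\begin{lemma}
\label{lem:miss}
Let a line thread $D[u,v]$, let $z$ be a point on it, and let $u\le t\le v$.
If $z\notin K[u,t]$ and $z\le\ext_l$ for all $l\in[u,t]$, then $z\le\ext_l$ for all $l\in[u,v]$.
\end{lemma}
\begin{proof}
Choose $k\in[u,t]$ with $z\notin D_k$.
As $z\le\ext_k$, we have $z<\ent_k\le\ext_l$ for all $l\in[k,v]$.
\end{proof}

Let $f(i)$ be the first index $l>i$ with $p_i\notin D_l$, or $n+1$ if there is none.
Let $g(j)$ be the last index $k<j$ with $p_j\notin D_k$, or $0$ if there is none.
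The \emph{endpoint tests} of $(i,j)$ are the two conditions
\begin{align}
f(i)\ge j \quad&\text{or}\quad \langle p_{f(i)}-p_i,\;p_j-p_i\rangle>0, \label{eq:start}\\
g(j)\le i \quad&\text{or}\quad \langle p_{g(j)}-p_j,\;p_i-p_j\rangle>0. \label{eq:end}
\end{align}

\begin{lemma}
\label{lem:endpoint}
An eastward pair $(i,j)$ is valid if and only if it passes the endpoint tests and $\lambda_{ij}$ threads $D[i+1,j-1]$.
\end{lemma}
\begin{proof}
Threading is necessary, so assume it.
By mirroring, it suffices to show that \eqref{eq:start} holds if and only if $p_i\le\ext_l$ for all $i<l<j$.
For $l<f(i)$, this inequality follows from $p_i\in D_l$.
Now let $f(i)<j$.
The chord $\lambda_{ij}\cap D_{f(i)}$ does not contain $p_i$, and its midpoint is the orthogonal projection of $p_{f(i)}$.
Hence, $p_i\le\ext_{f(i)}$ holds exactly if the inner product in \eqref{eq:start} is positive.
In this case, Lemma~\ref{lem:miss} gives the inequality for all larger $l$.
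\end{proof}

\paragraph*{Wedges}
For points $p,c,c'$, let $\Lambda(p,c,c')$ be the set of slopes $s\in[-1,1]$ for which the line through $p$ with slope $s$ threads $(p,D(c),D(c'))$.

\begin{lemma}
\label{lem:interval}
The set $\Lambda(p,c,c')$ is a closed interval, possibly empty.
\end{lemma}
\begin{proof}
It is closed by compactness.
Let $p$ be the origin and assume first that $p\notin D(c)$.
Take $s_1,s_2\in\Lambda(p,c,c')$ and $s=\mu s_1+(1-\mu)s_2$ with $0<\mu<1$.
For $h=1,2$, the line of slope $s_h$ contains points of $D(c)$ and $D(c')$ with $x$-coordinates $u_h$ and $v_h$, where $0<u_h\le v_h$.
On the half-plane $x>0$, the map $(x,y)\mapsto(1/x,y/x)$ sends segments to segments.
So the segment between the two points of $D(c)$ and the segment between the two points of $D(c')$ meet the line of slope $s$ at $x$-coordinates $u$ and $v$ with
\[
\frac1u=\frac{\mu}{u_1}+\frac{1-\mu}{u_2}\ \ge\ \frac{\mu}{v_1}+\frac{1-\mu}{v_2}=\frac1v .
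\]
Since disks are convex, $s\in\Lambda(p,c,c')$.
If $p\in D(c)$, then $\Lambda(p,c,c')=\Lambda(p,c',c')$.
This set is $[-1,1]$ if $p\in D(c')$ and is covered by the first case otherwise.
\end{proof}

For $t\ge i$, the \emph{wedge} $W_i(t)$ is the set of slopes in $[-1,1]$ whose line through $p_i$ threads $(p_i,D[i+1,t])$.
It is the intersection of the sets $\Lambda(p_i,p_k,p_l)$ with $i<k\le l\le t$.
Hence, it is a closed interval that can only shrink as $t$ grows.
We cannot afford to list all wedges, but we can provide fast access to them.

\begin{lemma}
\label{lem:queries}
Let $1\le N\le n$.
After $\Ot(nN+n^2/N)$ preprocessing time, we can compute each of the following for a given index $i$ in $\Ot(1)$ time, where slopes refer to lines through $p_i$:
\begin{enumerate}
\item[(i)] the index $f(i)$ and, for given $t\ge i$, the wedge $W_i(t)$;
\item[(ii)] for given $l>t\ge i$, the interval of slopes whose line threads $(p_i,D[i+1,t],D_l)$;
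\item[(iii)] for a given disk $D_k\not\ni p_i$, a closed interval $\sigma\subseteq\Lambda(p_i,p_k,p_k)$, and indices $u,v$, the interval of slopes in $\sigma$ for which $\ent_k\in K[u,v]$.
\end{enumerate}
\end{lemma}

The proof combines standard data structures and is given in Appendix~\ref{app:queries}.

\section{Decomposition of the Shortcut Graph}
\label{sec:pieces}

We divide the indices $1,\dots,n$ into $\lceil n/N\rceil$ consecutive \emph{blocks} of size at most $N$.
In this section, we fix a block $I$ with last index $a<n$ and describe the valid shortcuts from $I$ to later blocks.

\begin{definition}[Piece]
A \emph{piece} of $i\in I$ consists of
\begin{itemize}
\item a non-empty interval $T$ of indices contained in one later block,
\item a closed interval of slopes $\sigma\subseteq W_i(\min T-1)$, and
\item possibly a \emph{witness}, which is an index $k$ with $i<k\le a$ and $p_i\notin D_k$.
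\end{itemize}
The piece is \emph{outer} if $\max T$ is the last index of a block, and \emph{inner} otherwise.
A pair $(i,j)$ \emph{matches} the piece if it is eastward, passes the endpoint tests, and satisfies $j\in T$ and $s_{ij}\in\sigma$.
\end{definition}

We now construct the pieces of an index $i\in I$.
Let $\Omega=W_i(a)$.
If $\Omega$ is empty, $i$ gets no piece.
If $p_i\in K[i+1,a]$, which includes the case $i=a$, we call $i$ \emph{trivial}.
Then we create for each later block $J$ one piece with $T=J$, with $\sigma=W_i(\min J-1)$, and without a witness.
For the rest of the construction, let $\Omega\ne\emptyset$ and let $i$ be non-trivial.

\paragraph*{Wavefront and Reach}
For $s\in\Omega$, let $z(s)=\max_{i<k\le a}\ent_k$ on the line through $p_i$ with slope $s$.
These points form the \emph{wavefront} of $i$.
Since $i$ is non-trivial, we have $z(s)>p_i$, and only disks not containing $p_i$ can attain the maximum.
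The entries into these disks depend continuously on $s$.
Any two of them coincide for at most two slopes, because two circles have at most two common points.
By the standard bound for envelopes~\cite{SA95}, we can therefore divide $\Omega$ in $\Ot(N)$ time into closed intervals $\Omega_1,\dots,\Omega_r$, listed by increasing slope, such that $r\le 2N$ and one index $k_q$ attains the maximum throughout $\Omega_q$.
We may assume that $k_q\ne k_{q+1}$ and, unless $\Omega$ is a single slope, that all $\Omega_q$ have positive length.
The set $e_q=z(\Omega_q)$ is an arc of $\partial D_{k_q}$.

The \emph{reach} of a non-empty set $e\subseteq\R^2$ is
\[
\tau(e)=\max\{\,j : a<j\le n \text{ and } e\cap K[a+1,j-1]\ne\emptyset\,\}.
\]
Note that it depends on $e$ and on the block, but not on $i$.
Let $\tau_q=\tau(e_q)$ and $\tau^*=\max_q\tau_q$.
We fix a slope $s^*\in\Omega$ with $z(s^*)\in K[a+1,\tau^*-1]$.

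\paragraph*{Lower and Upper Pieces}
For $a<j\le\tau^*$, let $q(j)$ be the smallest $q$ with $\tau_q\ge j$.
This function is non-decreasing.
An \emph{epoch} is a maximal interval of indices $j$ on which it has a constant value $q$.
The witness of this epoch is $k_q$, and its last index is $\tau_q$.
The indices $j>\tau^*$, if any, form one more epoch, which has no witness.

We cut the epochs at the block boundaries.
Each resulting interval $T$ yields a \emph{lower piece} that has the witness of its epoch and the slope interval
$\sigma=W_i(\min T-1)\cap[-1,s^*]$.
The \emph{upper pieces} are defined in the same way, using the largest $q$ with $\tau_q\ge j$ and the interval $[s^*,1]$.

\begin{lemma}
\label{lem:pieces}
The pieces of any $i\in I$ can be computed in $\Ot(N+n/N)$ time and have the following properties.
\begin{enumerate}
\item[(P1)] Every valid eastward pair $(i,j)$ with $j>a$ matches a piece.
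\item[(P2)] Let $(i,j)$ match a piece and let $\lambda_{ij}$ thread $D[a+1,j-1]$.
If $(i,j)$ is not valid, then the piece has a witness $k$, and on $\lambda_{ij}$ we have
\[
\ent_k=\max_{i<k'\le a}\ent_{k'}>\min_{a<l<j}\ext_l .
\]
\item[(P3)] If a piece has a witness $k$, then $s^*\in\Lambda(p_i,p_k,p_l)$ for all $a<l<\max T$.
\item[(P4)] Every index lies in the interval $T$ of at most two pieces.
There are $\Oh(N)$ inner pieces, and each has witness $k_q$ and $\max T=\tau_q$ for some $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We find each $\tau_q$ by a binary search with Lemma~\ref{lem:queries}(iii), which also provides $s^*$.
There are $\Oh(N+n/N)$ pieces, and their slope intervals come from Lemma~\ref{lem:queries}(i).
Property (P4) holds because an inner piece ends where an epoch with a witness ends.
For (P1), a valid pair passes the endpoint tests and has $s_{ij}\in W_i(j-1)\subseteq W_i(\min T-1)$ whenever $j\in T$.

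For non-trivial $i$, a slope $s\in\Omega$, and $i<k\le a<l$, we have the implication
\begin{equation}
\label{eq:front}
z(s)\in D_l\quad\Longrightarrow\quad s\in\Lambda(p_i,p_k,p_l).
\end{equation}
Indeed, the line threads $(p_i,D_k)$ as $s\in\Omega$, and both $p_i$ and $\ent_k$ are at most $z(s)\le\ext_l$.
A piece with a witness has $\max T\le\tau^*$, so applying \eqref{eq:front} to $s^*$ gives (P3).

It remains to prove (P2).
Let $s=s_{ij}$.
Since $s\in\Omega$, the line $\lambda_{ij}$ threads $D[i+1,a]$, and it threads $D[a+1,j-1]$ by assumption.
By Lemma~\ref{lem:endpoint}, it does not thread $D[i+1,j-1]$.
Hence, both parts are non-empty and
\begin{equation}
\label{eq:violation}
\max_{i<k'\le a}\ent_{k'}>\min_{a<l<j}\ext_l .
\end{equation}

Suppose that $i$ is trivial.
Then the left side of \eqref{eq:violation} is at most $p_i$, and $f(i)>a$.
As in the proof of Lemma~\ref{lem:endpoint}, test \eqref{eq:start} and Lemma~\ref{lem:miss}, applied to $D[a+1,j-1]$, show that the right side is at least $p_i$.
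This is a contradiction.

So $i$ is non-trivial, and the left side of \eqref{eq:violation} is $z(s)$.
By symmetry, let the piece be a lower one.
Let $t=\min T$.
We exclude two positions of $s$.

First, $s$ cannot lie in an interval $\Omega_{q'}$ with $\tau_{q'}<t$.
Otherwise, $z(s)\notin K[a+1,t-1]$.
Moreover, $z(s)\le\ext_l$ for $a<l<t$ because $s\in W_i(t-1)$.
Lemma~\ref{lem:miss} extends this to all $a<l<j$, which contradicts \eqref{eq:violation}.
In particular, $t\le\tau^*$.
Thus, the piece has the witness $k_q$ with $q=q(t)=q(j)$, and $s$ lies in none of $\Omega_1,\dots,\Omega_{q-1}$.

Second, $s$ cannot be larger than all slopes in $\Omega_q$.
As $\tau_q\ge j$, there is an $s'\in\Omega_q$ with $z(s')\in K[a+1,j-1]$, and $z(s^*)$ lies in this set as well.
By \eqref{eq:front}, both $s'$ and $s^*$ belong to $\Lambda(p_i,p_k,p_l)$ for all $i<k\le a<l<j$.
If $s'<s\le s^*$, then so does $s$ by Lemma~\ref{lem:interval}, which again contradicts \eqref{eq:violation}.

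We conclude that $s\in\Omega_q$, and hence $z(s)=\ent_{k_q}$.
\end{proof}

\paragraph*{Sharing within a Block}
The \emph{key} of an inner piece is the pair $(k,\max T)$, where $k$ is its witness.
Property (P4) allows $\Oh(N^2)$ inner pieces in one block.
However, they have far fewer keys, because the wavefronts of the block are assembled from a common supply of arcs.

\begin{lemma}
\label{lem:keys}
The inner pieces of all indices in $I$ together have only $\Oh(N)$ different keys.
\end{lemma}
\begin{proof}
For $k\in I$, let $\gamma_k=\partial D_k\cap K[k+1,a]$.
The set $\gamma_a$ is a full circle.
For $k<a$, the set $\gamma_k$ is an intersection of closed arcs shorter than a semicircle, so it is empty or a closed arc, possibly a point.
Let $V$ be the set of the at most $2N$ endpoints of these arcs.

Suppose that a point lies on $\gamma_k$ and $\gamma_{k'}$ with $k<k'$.
It lies on both circles, so it is an endpoint of the arc $\partial D_k\cap D_{k'}$, which contains $\gamma_k$.
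Hence, it is an endpoint of $\gamma_k$ and belongs to $V$.
It also follows that every point lies in the relative interior of at most one $\gamma_k$.
Cutting all $\gamma_k$ at the points of $V$ therefore yields $\Oh(N)$ closed \emph{elementary arcs}.

Now consider the wavefront $e_1,\dots,e_r$ of any $i\in I$.
For $s\in\Omega_q$ and $k_q<k'\le a$, we have $\ent_{k'}\le z(s)=\ent_{k_q}\le\ext_{k'}$.
Thus, $e_q\subseteq\gamma_{k_q}$.
For $1<q<r$, each end of $e_q$ lies on two different sets $\gamma_k$ and hence in $V$.
So $e_q$ is a union of elementary arcs of $\gamma_{k_q}$, and its reach is the reach of one of them.
Over all $i\in I$, this leaves $\Oh(N)$ possibilities for $(k_q,\tau_q)$.
The arcs $e_1$ and $e_r$ add at most two possibilities per index $i$.
The claim follows from (P4).
\end{proof}

From now on, we call the pieces constructed above \emph{start pieces}.
The mirrored construction, with the same blocks, gives \emph{end pieces} for every index $j$ outside the first block.
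If the block of $j$ begins with $b$, an end piece of $j$ consists of an interval $T'$ in an earlier block, an interval $\sigma'$ of slopes whose lines through $p_j$ thread $(D[\max T'+1,j-1],p_j)$, and possibly a witness $l$ with $b\le l<j$.
It is outer if $\min T'$ is the first index of a block.
The mirrored version of (P2) assumes that $\lambda_{ij}$ threads $D[i+1,b-1]$, and for an invalid pair it yields a witness $l$ with $\ext_l=\min_{b\le l'<j}\ext_{l'}$.

\section{Polyline Simplification in Subquadratic Time}
\label{sec:algorithm}

In this section, we group the pieces into batched search problems and derive our main result.

\paragraph*{Batched Searches}
Let $A$ and $B$ be sets of \emph{items}, each described by $\Oh(1)$ real numbers, and let the items of $A$ be weighted.
A \emph{linear test} on pairs $(\alpha,\beta)\in A\times B$ has the form $\langle u_\alpha,v_\beta\rangle\ge0$ or $\langle u_\alpha,v_\beta\rangle>0$, where $u_\alpha,v_\beta\in\R^3$ are stored with the items.
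A \emph{linear condition} is a Boolean combination of $\Oh(1)$ linear tests.

An \emph{envelope test} is an additional condition of the following kind.
Each item $c\in A\cup B$ has a point $(\xi_c,\eta_c)\in\R^3\times\R$ and a semi-algebraic function $\varphi_c\colon\R^3\to\R$ of constant complexity.
For every pair satisfying the linear condition, we require that
\begin{equation}
\label{eq:envelope}
(\alpha,\beta)\text{ passes the test}\iff\eta_\beta\ge\varphi_\alpha(\xi_\beta)\iff\eta_\alpha\ge\varphi_\beta(\xi_\alpha).
\end{equation}
A \emph{search} consists of $A$, $B$, a linear condition, and possibly one envelope test.
It \emph{accepts} the pairs that satisfy its conditions.
Solving it means finding, for each $\beta\in B$, a lightest $\alpha\in A$ such that $(\alpha,\beta)$ is accepted, if there is one.

\begin{lemma}
\label{lem:search}
A search with $|A|=m$ and $|B|=m'$ can be solved in expected time
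\[
\Oh\bigl(((mm')^{\theta}+m+m')\cdot(mm')^{\eps}\bigr),
\]
where $\theta=2/3$ without an envelope test and $\theta=3/4$ with one.
\end{lemma}

We derive this lemma from known decomposition theorems in Appendix~\ref{app:search}.

In each of our searches, the items of $A$ refer to indices $i$ of one block, and the items of $B$ refer to indices $j$ of one later block.
A search is \emph{sound} if every accepted pair refers to a valid pair $(i,j)$.
It \emph{covers} $(i,j)$ if some accepted pair refers to $(i,j)$.

Observe that matching a piece is a linear condition.
This is immediate for being eastward, for membership in an interval of indices, and for the endpoint tests.
A bound $s_{ij}\ge s$, where $s$ is stored with one of the two items, is the linear test $y_j-y_i-s(x_j-x_i)\ge0$, and upper bounds are analogous.

\paragraph*{Inner Pieces}
For pieces with a common witness, the remaining ordering constraints become an interval of slopes at the other endpoint.

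\begin{lemma}
\label{lem:inner}
There are sound searches that cover all valid pairs matching an inner start piece or an inner end piece.
Given the pieces, they can be set up and solved in total expected time $\Oh((n^{5/3}+nN)\,n^{\eps})$.
\end{lemma}
\begin{proof}
We treat start pieces; the construction for end pieces is mirrored.
We group the inner pieces by their key $(k,t)$ and by $h=\lceil\log_2|T|\rceil$.
Fix a group $A$, and let $a$ be the last index of the block of $k$.
Let $B$ consist of the indices $j$ in the block of $t$ with $t-2^h<j\le t$.
Then $B$ contains the interval $T$ of every piece in $A$.
For each $j\in B$, we compute the interval $U_j$ of slopes whose line through $p_j$ threads $(D_k,D[a+1,j-1],p_j)$, using the mirrored version of Lemma~\ref{lem:queries}(ii).

The search accepts a piece of $i$ together with $j$ if $(i,j)$ matches the piece and $s_{ij}\in U_j$.
This is a linear condition.
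A valid pair matching the piece is accepted since $i<k\le a$.
Conversely, for an accepted pair, $\lambda_{ij}$ threads $D[a+1,j-1]$ and $\ent_k\le\ext_l$ holds for all $a<l<j$.
So the pair is valid by (P2).

We now sum over all groups.
By Lemma~\ref{lem:keys}, there are $\Oh(n)$ keys and thus $G=\Oh(n\log n)$ groups.
We have $\sum|A|=\Oh(nN)$ by (P4).
We also have $\sum|B|=\Oh(nN)$, as the values $2^h$ for one key sum to $\Oh(N)$.
Every piece in $A$ satisfies $|B|\le2|T|$, and by (P4) the lengths $|T|$ of the pieces of one index sum to at most $2n$.
Hence, $\sum|A||B|\le4n^2$, and H\"older's inequality gives
\[
\sum(|A||B|)^{2/3}\le G^{1/3}\Bigl(\sum|A||B|\Bigr)^{2/3}=\Ot(n^{5/3}).
\]
The time bound follows from Lemma~\ref{lem:search} after rescaling $\eps$.
\end{proof}

\paragraph*{Outer Pieces}
If both pieces of a pair are outer, it suffices to compare their two witnesses.

\begin{lemma}
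\label{lem:outer}
For any block $I$ and any later block $J$, there are $\Oh(1)$ sound searches that cover all valid pairs in $I\times J$ matching both an outer start piece and an outer end piece.
Given the pieces, they can be set up and solved in expected time $\Oh(N^{3/2+\eps})$.
\end{lemma}
\begin{proof}
Let $a=\max I$ and $b=\min J$.
Let $A$ be the set of outer start pieces of indices in $I$ with $T\subseteq J$.
Let $B$ be the set of outer end pieces of indices in $J$ with $T'\subseteq I$.
By (P4), we have $|A|,|B|\le2N$.
We accept a piece of $i$ together with a piece of $j$ if $(i,j)$ matches both and, in case both have witnesses $k$ and $l$,
\begin{equation}
\label{eq:witnesses}
\ent_k\le\ext_l\quad\text{on }\lambda_{ij}.
\end{equation}
A valid pair that matches both pieces is clearly accepted.

For soundness, let $(i,j)$ match both pieces and be invalid.
By the definition of the slope intervals, $\lambda_{ij}$ threads $D[i+1,b-1]$ and $D[a+1,j-1]$.
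By Lemma~\ref{lem:endpoint}, there are $i<k'<l'<j$ with $\ent_{k'}>\ext_{l'}$, and necessarily $k'\le a$ and $l'\ge b$.
By (P2) and its mirrored version, both pieces have witnesses, and
$\ent_k\ge\ent_{k'}>\ext_{l'}\ge\ext_l$.
So the pair is rejected.

The combinations in which a witness is missing require only a linear condition.
We split the other combinations into four searches, according to whether each of the two pieces is lower or upper.
It remains to show that \eqref{eq:witnesses} is an envelope test in each of them.

Let $(i,j)$ match both pieces.
Then $\lambda_{ij}$ meets $D_l$ and threads $(p_i,D_k)$.
As $p_i\notin D_k$, we have $p_i<\ent_k$.
Thus, \eqref{eq:witnesses} is equivalent to $s_{ij}\in\Lambda(p_i,p_k,p_l)$.
By (P3), this interval contains the slope $s^*$ of $i$.
For a lower start piece, we have $s_{ij}\le s^*$, so only the lower end of the interval matters.
Hence, \eqref{eq:witnesses} is equivalent to
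\[
y_j\ \ge\ y_i+(x_j-x_i)\cdot\min\Lambda(p_i,p_k,p_l).
\]
For a fixed start piece, the right side is a semi-algebraic function of constant complexity in $(x_j,p_l)\in\R^3$; we let it be $0$ where $\Lambda$ is empty.
For an upper start piece, we use $\max\Lambda$ and the reverse inequality, and we negate both sides.
This gives the first equivalence in \eqref{eq:envelope}.
The mirrored argument expresses \eqref{eq:witnesses} as a one-sided bound on $y_i$ by a function of $(x_i,p_k)$ that depends only on the end piece.
This gives the second equivalence, and Lemma~\ref{lem:search} yields the running time.
\end{proof}

\paragraph*{Optimal Simplification via Batched Searches}
We state the main theorem with weights, since we need them for bundles.

\begin{theorem}
\label{thm:main}
For any $\eps>0$, an optimal simplification of a polyline with $n$ bends in the Euclidean plane under the segment-wise Fr\'echet distance can be computed in expected time $\Oh(n^{5/3+\eps})$.

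More generally, within this time we can report for $j=2,\dots,n$ in turn an index $i$ of minimum weight $w(i)$ such that $(i,j)$ is valid.
Each weight $w(j)\in\R\cup\{\infty\}$ may be chosen after the answer for $j$ is known.
\end{theorem}
\begin{proof}
For each of the four rotated copies of $L$ and its mirrored version, we run the preprocessing of Lemma~\ref{lem:queries} and compute all pieces.
Then we set up the searches of Lemmas~\ref{lem:inner} and~\ref{lem:outer}.
None of this depends on the weights.
A valid pair with indices in different blocks is eastward in some copy.
By (P1), it matches a start piece and an end piece there.
Either one of them is inner or both are outer, so the pair is covered by one of our sound searches.

We process the blocks from left to right.
When we arrive at a block $J$, the weights in all earlier blocks are known.
We solve the searches whose set $B$ refers to $J$, giving weight $w(i)$ to every item of $A$ that refers to $i$.
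For each $j\in J$, this yields a lightest valid predecessor outside $J$, if one exists.
Then we go through the indices $j\in J$ in order and test each $i\in J$ with $i<j$ individually.
In a copy where $(i,j)$ is eastward, the pair is valid exactly if it passes the endpoint tests and $s_{ij}\in W_i(j-1)$.
This takes $\Ot(1)$ time per pair and $\Ot(nN)$ time in total.

Up to a factor of $\Oh(n^\eps)$, the expected running time is
\[
nN+\frac{n^2}{N}+n^{5/3}+\Bigl(\frac nN\Bigr)^2N^{3/2},
\]
which is $\Oh(n^{5/3})$ for $N=\lceil n^{2/3}\rceil$.
Randomness affects only the running time.

To simplify $L$, we set $w(1)=1$ and $w(j)=w(i)+1$, where $i$ is the index reported for $j$.
By induction, $w(j)$ is the size of an optimal simplification of $L[1,j]$.
Following the reported indices back from $n$ gives an optimal simplification of $L$.
\end{proof}

\begin{remark}
\label{rem:repeat}
The theorem also holds if points repeat in $L$.
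We then require $p_i\ne p_j$ for eastward pairs.
In the wavefronts and in the sets $\gamma_k$, we use only the last occurrence of each disk within the block.
A pair with $p_i=p_j$ is valid exactly if $i\ge g(j)$, so these pairs are handled by one range-minimum query over the earlier occurrences of $p_j$.
\end{remark}

\section{Faster Simplification of Polyline Bundles}
\label{sec:bundles}

A \emph{bundle} consists of $\ell$ polylines on a common set of $n$ bends.
Its simplification is a subset of the bends that contains the endpoints of all polylines and induces only valid shortcuts on each of them.
The goal is to minimize the size of this subset.
An $(\alpha,2)$-approximation may use threshold $2\delta$ and is at most $\alpha$ times as large as the optimum for $\delta$.

Spoerhase, Storandt, and Zink~\cite{SSZ20} compute an $(\Oh(\log(\ell+n)),2)$-approximation in $\Oh(\ell n^3)$ time.
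If $k$ bends are shared between polylines, they compute an optimum in $\Oh(2^k\ell n^2+\ell n^3)$ time.
With~\cite{SZ22}, the terms $n^3$ drop to $n^2\log n$.
Theorem~\ref{thm:main} makes both of their algorithms subquadratic in $n$.

\begin{corollary}
A polyline bundle with $k$ shared bends can be simplified optimally in expected time $\Oh(2^k\ell n^{5/3+\eps})$.
If $\ell$ is polynomial in $n$, an $(\Oh(\log(\ell+n)),2)$-approximation can be computed in expected time $\Oh(\ell n^{5/3+\eps})$.
\end{corollary}
\begin{proof}
For the first claim, we try every set $S$ of shared bends that includes all shared endpoints.
We cut the polylines at $S$ and simplify each part by Theorem~\ref{thm:main}, where shared bends outside $S$ get weight $\infty$.
The parts have no other bends in common.
So this gives the best solution whose set of shared bends is $S$, or shows that there is none.

For the second claim, we use the star covers of~\cite{SSZ20}.
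The maximal star of a bend consists of the longest valid shortcut into this bend on each polyline, where length is the number of bridged segments.
It covers the segment--polyline pairs that these shortcuts bridge.
It is shown in~\cite[Section~4]{SSZ20} that the centers of an $\alpha$-approximate cover by maximal stars, together with the first bends of all polylines, form an $(\alpha+1,2)$-approximation.

We obtain all maximal stars from Theorem~\ref{thm:main} with $w(i)=i$.
For $t=2^{\lceil\log_2(\ell n)\rceil},\dots,4,2,1$, we scan the stars and select each one that covers at least $t$ pairs not covered so far.
Every selected star gains at least half as much as the best one at that moment.
The usual analysis of greedy set cover thus gives $\alpha=\Oh(\log(\ell n))$.
If we keep the uncovered segments of each polyline in a balanced search tree with subtree sizes, each scan takes $\Oh(\ell n\log n)$ time.
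\end{proof}

\section{Conclusion and Outlook}

We have shown that optimal simplification under the segment-wise Fr\'echet distance does not need quadratic time in the plane.
Although a shortcut is subject to quadratically many ordering constraints, slope intervals and at most one witness per endpoint decide its validity, and many shortcuts share these data.
Several questions remain open.

\begin{itemize}
\item Is near-linear time possible?
Faster envelope tests alone would not lower our exponent, since the searches for inner pieces also cost about $n^{5/3}$.
\item Our wedges are intervals because the directions in the plane form a one-dimensional set.
Does a similar decomposition exist for polylines in $\R^3$?
\item The algorithm relies on parametric search and on decompositions in $\R^4$, and it uses superlinear space.
It would be useful to know whether witnesses also lead to a speed-up with simple data structures.
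\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AES24} P.~K. Agarwal, E.~Ezra, and M.~Sharir. Vertical decomposition in 3D and 4D with applications to line nearest-neighbor searching in 3D. In \emph{Proc.\ SODA}, 2024. arXiv:2311.01597. See also arXiv:2605.09234.

\bibitem{AHMW05} P.~K. Agarwal, S.~Har-Peled, N.~H. Mustafa, and Y.~Wang. Near-linear time approximation algorithms for curve simplification. \emph{Algorithmica}, 42, 2005.

\bibitem{AV00} P.~K. Agarwal and K.~R. Varadarajan. Efficient algorithms for approximating polygonal chains. \emph{Discrete Comput.\ Geom.}, 23(2):273--291, 2000.

\bibitem{BC19} K.~Bringmann and B.~R. Chaudhury. Polyline simplification has cubic complexity. In \emph{Proc.\ SoCG}, 2019.

\bibitem{BBKMS16} K.~Buchin, M.~Buchin, M.~Konzack, W.~Mulzer, and A.~Schulz. Fine-grained analysis of problems on curves. In \emph{EuroCG}, 2016.

\bibitem{BHOSSS22} M.~Buchin, I.~van der Hoog, T.~Ophelders, L.~Schlipf, R.~I. Silveira, and F.~Staals. Efficient Fr\'echet distance queries for segments. In \emph{Proc.\ ESA}, 2022.

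\bibitem{CC96} W.~S. Chan and F.~Chin. Approximation of polygonal curves with minimum number of line segments or minimum error. \emph{Int.\ J.\ Comput.\ Geom.\ Appl.}, 6, 1996.

\bibitem{C93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput.\ Geom.}, 9, 1993.

\bibitem{G91} M.~Godau. A natural metric for curves---computing the distance for polygonal chains and approximation algorithms. In \emph{Proc.\ STACS}, 1991.

\bibitem{GHMS93} L.~J. Guibas, J.~Hershberger, J.~S.~B. Mitchell, and J.~Snoeyink. Approximating polygons and subdivisions with minimum-link paths. \emph{Int.\ J.\ Comput.\ Geom.\ Appl.}, 3, 1993.

\bibitem{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput.\ Geom.}, 2, 1987.

\bibitem{II88} H.~Imai and M.~Iri. Polygonal approximations of a curve---formulations and algorithms. In \emph{Computational Morphology}. North-Holland, 1988.

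\bibitem{KLW20} M.~van Kreveld, M.~L\"offler, and L.~Wiratma. On optimal polyline simplification using the Hausdorff and Fr\'echet distance. \emph{J.\ Comput.\ Geom.}, 11, 2020.

\bibitem{Mat92} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput.\ Geom.}, 2, 1992.

\bibitem{M83} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J.\ ACM}, 30, 1983.

\bibitem{MO88} A.~Melkman and J.~O'Rourke. On polygonal chain approximation. In \emph{Computational Morphology}. North-Holland, 1988.

\bibitem{SA95} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

\bibitem{SSZ20} J.~Spoerhase, S.~Storandt, and J.~Zink. Simplification of polyline bundles. In \emph{Proc.\ SWAT}, 2020. arXiv:1907.05296.

\bibitem{SZ22} S.~Storandt and J.~Zink. Polyline simplification under the local Fr\'echet distance has almost-quadratic runtime in 2D. arXiv:2201.01344, 2022.

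\end{thebibliography}

\appendix

\section{Omitted Content of Section~\ref{sec:geometry}}
\label{app:queries}

We prove Lemma~\ref{lem:queries} with the help of two auxiliary lemmas.
The first is a form of Megiddo's parametric search~\cite{M83}.

\begin{lemma}
\label{lem:param}
Let $Q$ be a compact interval and $\mathcal C$ a finite, implicitly given family of closed intervals.
Suppose that a procedure, given $s\in Q$, takes at most $t$ steps to confirm that $s$ lies in all members of $\mathcal C$ or to name a member that avoids $s$.
Suppose further that it branches only on semi-algebraic predicates of $s$ of constant complexity.
Then we can compute $Q\cap\bigcap\mathcal C$ in $\Oh(t^2)$ time.
For each of its endpoints, we also get a member of $\mathcal C\cup\{Q\}$ that determines it.
\end{lemma}
\begin{proof}
Assume that the intersection is non-empty, and let $s_0$ be its left endpoint.
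One call at $s\in Q$ compares $s$ with $s_0$: we have $s<s_0$ exactly if the procedure names a member lying to the right of $s$.
We first test whether $s_0=\min Q$.
If not, we maintain values $s^-<s_0\le s^+$, starting with the endpoints of $Q$, and simulate the procedure for an unspecified $s\in(s^-,s^+)$.
Each predicate changes its truth value at $\Oh(1)$ points.
We compare these points with $s_0$ and shrink the interval until the predicate is constant on it.

In the end, the procedure gives the same answer throughout $(s^-,s^+)$.
As it confirms $s_0$ and rejects all smaller values, we have $s_0=s^+$, and the named member has left endpoint $s_0$.
The right endpoint is found symmetrically.
If the intersection is empty, a final call rejects the computed value.
\end{proof}

If the procedure depends on a further real parameter, the simulation again branches only on predicates of constant complexity in that parameter.
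Hence, we may nest Lemma~\ref{lem:param} a constant number of times.

\begin{lemma}
\label{lem:lines}
After $\Ot(nN)$ preprocessing time, each of the following takes $\Ot(1)$ time.
\begin{enumerate}
\item[(a)] Confirm that a given point lies in $K[u,v]$, or name a disk of $D[u,v]$ that avoids it.
\item[(b)] For a line known to thread $D[u,v]$, find indices attaining the largest entry and the smallest exit.
\item[(c)] For any line and $v-u<N$, confirm that the line threads $D[u,v]$, or name $u\le k\le l\le v$ such that it does not thread $(D_k,D_l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a balanced binary tree on the indices.
Every range is then a disjoint union of $\Oh(\log n)$ \emph{canonical} ranges, which correspond to nodes of the tree.

(a) For each canonical range, we store the farthest-point Voronoi diagram of its bends with a point location structure.
We only need to test the farthest bend.

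(b) For $k\in[u,v]$, we can intersect the line with $K[k,v]$ by Lemma~\ref{lem:param}, using the chords of the disks as intervals and (a) as the procedure.
By binary search, we find the smallest $k$ for which this intersection is non-empty.
Let it be $[z,z']$, so that $z$ is the largest entry and $z'$ the smallest exit of $D[k,v]$.
If $k>u$, the chord of $D_{k-1}$ misses $[z,z']$, although $\ent_{k-1}\le z'$.
Hence, $\ext_{k-1}<z$, and $\ent_{k'}\le\ext_{k-1}<z$ for all $u\le k'<k$.
So $z$ is the largest entry of $D[u,v]$, and Lemma~\ref{lem:param} names a disk attaining it.
The smallest exit is mirrored.

(c) Write the line as $y=sx+c$.
For fixed $s$ and $k\le l$, the intercepts $c$ for which it threads $(D_k,D_l)$ form a closed interval $[c^-_{kl}(s),c^+_{kl}(s)]$.
This follows by taking convex combinations of the threading points on two parallel lines.
If the interval is empty, we set $c^-_{kl}(s)=\infty$ and $c^+_{kl}(s)=-\infty$.
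These functions consist of $\Oh(1)$ algebraic pieces of constant degree.

For each canonical range of size $m\le N$, we store the upper envelope of its $\Oh(m^2)$ functions $c^-_{kl}$ and the lower envelope of its functions $c^+_{kl}$.
This takes $\Ot(m^2)$ time~\cite{SA95}, and $\Ot(nN)$ time in total.
A binary search for $s$ in the two envelopes tests a canonical range and names a violated pair if there is one.
If the line threads all canonical parts of $[u,v]$, we use (b) to compare the largest entry of each part with the smallest exit of each later part.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:queries}]
The index $f(i)$ is found by a binary search with Lemma~\ref{lem:lines}(a).

Suppose that we know $W_i(t)$ and want $W_i(t')$ for some $t<t'\le t+N$.
A slope $s\in W_i(t)$ belongs to $W_i(t')$ if and only if its line threads $D[t+1,t']$ and the smallest exit of this sequence is at least $p_i$ and at least the largest entry of $D[i+1,t]$.
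Lemma~\ref{lem:lines} checks this in $\Ot(1)$ time.
If the check fails, we obtain $i<k\le l\le t'$ with $s\notin\Lambda(p_i,p_k,p_l)$.
Thus, Lemma~\ref{lem:param} with $Q=W_i(t)$ gives $W_i(t')$ in $\Ot(1)$ time.

In the preprocessing, we compute $W_i(i+N),W_i(i+2N),\dots$ for all $i$ in this way, which takes $\Ot(n^2/N)$ time.
One more step yields any wedge, which proves (i).
For (ii), we perform a further step with the single disk $D_l$ in place of $D[t+1,t']$.

For (iii), the entry $\ent_k$ moves continuously and injectively along an arc of $\partial D_k$ as the slope runs through $\sigma$.
This arc is shorter than a semicircle since $p_i\notin D_k$.
Each set $\partial D_k\cap D_l$ is empty, the whole circle, or a closed arc shorter than a semicircle.
So the slopes in $\sigma$ with $\ent_k\in D_l$ form a closed interval.
We apply Lemma~\ref{lem:param} to these intervals for $l\in[u,v]$, with Lemma~\ref{lem:lines}(a) as the procedure.
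\end{proof}

\section{Omitted Content of Section~\ref{sec:algorithm}}
\label{app:search}

The proof of Lemma~\ref{lem:search} follows the usual primal--dual recursion for batched range searching, combined with the distinction between deep and shallow ranges from~\cite{Mat92}.
We use three known results.

\begin{itemize}
\item \emph{Cuttings}~\cite{C93}.
For $x$ lines and a constant $r$, the plane can be partitioned in $\Oh(x)$ time into $\Oh(r^2)$ relatively open convex cells of constant complexity, each crossed by at most $x/r$ lines.
\item \emph{Nets}~\cite{HW87}.
In a set system of bounded VC-dimension, a random sample of size $\Oh(r\log r)$ hits, with probability at least $3/4$, every set that contains more than a $1/r$ fraction of the elements.
Set systems defined by a semi-algebraic relation of constant complexity have bounded VC-dimension.
\item \emph{Envelopes}~\cite[Theorem~3.1]{AES24}.
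For $\rho$ trivariate semi-algebraic functions of constant complexity, the vertical decomposition of the region below their lower envelope has $\Oh(\rho^{3+\eps})$ cells of constant complexity, for any $\eps>0$.
(The proof there is written for continuous, totally defined functions in general position and notes that none of these assumptions is essential.)
We only need this for constant $\rho$, where the decomposition takes constant time to compute.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
By passing to disjunctive normal form, we may assume that the linear condition is a conjunction.
We first ignore the weights and only \emph{mark} the items of $B$ that occur in an accepted pair.
Let $\Phi(m,m')=((mm')^\theta+m+m')(mm')^\eps$.
We prove the bound $\Oh(\Phi)$ by induction on the number of tests and on the size of the search.

Let $X$ be the smaller and $Y$ the larger of the sets $A$ and $B$, with sizes $x\le y$.
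Let $r$ be a large constant.
If $x\le r^6$, we check all pairs in $\Oh(y)$ time.
Otherwise, if no test is left, we mark all of $B$.

\smallskip\noindent\textbf{A linear test is left.}
After normalizing the vectors, we regard the items of $X$ as half-planes and those of $Y$ as points.
We take a cutting for the bounding lines.
We split the points of each cell into groups of size at most $\lceil y/r^2\rceil$, which gives $\Oh(r^2)$ groups in total.
Each group forms a subproblem with the at most $x/r$ items whose lines cross its cell.
It forms a second subproblem, with one test fewer, with the items whose half-planes contain the cell.

\smallskip\noindent\textbf{Only the envelope test is left.}
Now all pairs satisfy the linear condition, so both equivalences in \eqref{eq:envelope} hold.
We regard the items of $X$ as functions and those of $Y$ as points in $\R^4$.
We draw a sample $R\subseteq X$ of size $\rho=\Oh(r\log r)$.
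Let $Y'$ be the set of items of $Y$ that are accepted together with some item of $R$.

The points of $Y\setminus Y'$ lie strictly below the lower envelope of $R$.
We decompose this region into $\Oh(r^{3+\eps})$ cells.
No cell meets the epigraph of a function in $R$.
Hence, with probability at least $3/4$, every cell meets at most $x/r$ epigraphs of functions in $X$.
Grouping the points as before, we obtain $\Oh(r^{3+\eps})$ subproblems with at most $x/r$ functions and $\lceil y/r^3\rceil$ points each.

It remains to handle $Y'$.
If $X=A$, we simply mark $Y'$.
If $X=B$, we insert one step before drawing $R$.
We draw a sample of $A$ of size $\Oh(r\rho\log(r\rho))$, and we mark and remove all items of $B$ that are accepted together with a sampled item.
With probability at least $3/4$, each remaining item of $B$ is accepted together with at most $y/(r\rho)$ items of $A$.
Then $|Y'|\le y/r$, and we create one extra subproblem from $Y'$ and $B$.

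The size bounds of all subproblems can be verified in $\Oh(y)$ time.
If one of them fails, we repeat the step, which happens $\Oh(1)$ times in expectation.

\smallskip\noindent\textbf{Running time.}
Let $d=2$ in the first case and $d=3$ in the second, so that $(d+1)\theta\ge d$.
Apart from the extra subproblem, there are $\Oh(r^{d+\eps})$ subproblems with the same tests, and their sizes are at most $x/r$ and $2y/r^d$.
Their values of $\Phi$ sum to at most
\[
\Oh(r^{-d\eps})\cdot\bigl((xy)^\theta+y+r^{d-1}x\bigr)(xy)^\eps=\Oh(r^{-d\eps})\cdot\Phi(x,y),
\]
where we use $r^{d-1}x\le x^{4/3}\le(xy)^\theta$.
The hidden constant does not depend on $r$.
The extra subproblem contributes at most $r^{-\eps}\Phi(x,y)$.
For large $r$, the total is at most $\Phi(x,y)/2$.
The remaining work, including the subproblems with fewer tests, takes $\Oh(\Phi(x,y))$ expected time.
This proves the bound for marking.

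\smallskip\noindent\textbf{Weights.}
We sort $A$ by weight and run the marking algorithm with its lighter half.
The marked items of $B$ continue recursively with the lighter half, and the others with the heavier half.
When a single item of $A$ is left, we test it directly.
On each of the $\Oh(\log m)$ levels, the subproblems use disjoint subsets of $A$ and of $B$, say of sizes $m_\nu$ and $m'_\nu$.
By the Cauchy--Schwarz inequality and $2\theta\ge1$,
\[
\sum_\nu(m_\nu m'_\nu)^\theta\le\Bigl(\sum_\nu\sqrt{m_\nu m'_\nu}\Bigr)^{2\theta}\le(mm')^\theta .
\]
So each level takes $\Oh(\Phi(m,m'))$ expected time.
The logarithmic factor is absorbed by rescaling $\eps$.
\end{proof}

\end{document}
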